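# Log étale extensions of ring spectra: a criterion, rigidity, and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagave proved that the inclusion of the Adams summand $\ell_p\to ku_p$ is formally log étale. We determine exactly which maps of periodic $E_\infty$-rings have this property on connective covers. We then prove log étale rigidity for connective log ring spectra, without charts or finiteness hypotheses, and use it to classify the log étale extensions of the connective cover of any periodic ring. Finally, we show that no choice of fine connective log structures makes $ko\to ku$ log étale.

## 1. Introduction

A *log ring* $\mathbf A=(A,M)$ means a graded log ring spectrum in the sense of Sagave [S]. We write $L_{\mathbf B/\mathbf A}$ for log topological André–Quillen homology. A map is *formally log étale* if this module vanishes.

A log ring is *connective* if $A$ is nonzero and connective and $M$ lies in degrees $\ge0$. Let $\bar M=M/M^\times$ be the homotopy quotient by the units. We call $\mathbf A$

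- *quasi-integral* if $\bar M$ is discrete;
- *fine* if $\bar M$ is also cancellative and finitely generated;
- *fs* if $\bar M$ is also saturated.

A nonzero $E_\infty$-ring $R$ is *periodic* if $\pi_*R$ has a homogeneous unit of positive degree. The least such degree is its *period*. Unless stated otherwise, $\tau_{\ge0}R$ carries Sagave's direct image log structure $i_*\mathrm{GL}_1^{\mathcal J}(R)$.

### Previous results

- Sagave [S, Theorem 1.6] proved that $\ell_p\to ku_p$ and its $p$-local version are formally log étale.
- Rognes, Sagave and Schlichtkrull [RSS2] proved base change for log THH along this map. Lundemo [Lu1, Theorem 1.7] showed that, for connective log rings, such base change is equivalent to formal log étaleness.
- Höning and Richter [HR] showed that $ko\to ku$ is not formally log étale for the log structures generated by the Bott classes.
- Lundemo [Lu2, Theorem 1.3] proved that base change from $(A,M)$ to $(\pi_0A,M)$ is an equivalence on *charted* log étale algebras, which include tame root adjunctions. For all formally log étale algebras he treated a single square-zero extension. Zhang [Z] gives an ungraded version of this last result.

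The introduction of [Lu2] points out two limitations. Rigidity for general formally log étale algebras is left unproved, even under finiteness hypotheses. Also, the category obtained over $(\pi_0A,M)$ is not purely algebraic. Theorem B below addresses both.

### New results

**Theorem A (criterion).** *Let $R\to S$ be a map of periodic $E_\infty$-rings, with periods $d=ed'$ and $d'$. Let $\mathbf A\to\mathbf B$ be the map of connective covers, and let $y\in\pi_{d'}S$ be a unit. Put $k_A=\tau_{<d}A$ and $k_B=\tau_{<d'}B$.*

1. *There is a cofiber sequence*
$$L_{k_B/k_A}\longrightarrow L_{\mathbf B/\mathbf A}/y\longrightarrow k_B\otimes H(\mathbb Z/e).$$
2. *The map $\mathbf A\to\mathbf B$ is formally log étale if and only if $e$ is invertible in $\pi_0B$ and $L_{k_B/k_A}=0$.*
3. *Suppose $\pi_0B$ is finitely presented over $\pi_0A$. Then the map is formally log étale if and only if $e$ is invertible in $\pi_0B$, the map $\pi_0A\to\pi_0B$ is étale, and $1,y,\dots,y^{e-1}$ is a basis of $\pi_*B$ over $\pi_0B\otimes_{\pi_0A}\pi_*A$.*

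Sagave's theorem is the case $e=p-1$ with $k_A=k_B$ equal to $\mathbb Z_p$ or $\mathbb Z_{(p)}$. By [Lu1], Theorem A also says exactly when log THH satisfies base change along $\mathbf A\to\mathbf B$.

For the next statement, a *classical log ring* is a nonzero commutative ring $\Lambda$, an $\mathbb N$-graded monoid $\mathcal N$, and a multiplicative map $\alpha:\mathcal N\to\Lambda$ vanishing in positive degrees. We require that $\alpha^{-1}(\Lambda^\times)\cong\Lambda^\times$, that this group acts freely on $\mathcal N$, and that $ab=(-1)^{|a||b|}ba$.

A map of classical log rings has *Kato's lifting property* if it has the unique lifting property against all $(\Lambda_1,\mathcal N_1)\to(\Lambda_2,\mathcal N_2)$ such that $\Lambda_1\to\Lambda_2$ is surjective with square-zero kernel and $\mathcal N_1/\Lambda_1^\times\cong\mathcal N_2/\Lambda_2^\times$.

For a connective log ring $\mathbf B=(B,N)$, let $t\mathbf B$ be the logification of $(\pi_0B,N)$. If $\mathbf B$ is quasi-integral, this is a classical log ring (Lemma 4.4).

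**Theorem B (rigidity).** *Let $\mathbf A$ be a connective log ring, and let $\mathrm{FEt}(\mathbf A)$ be the $\infty$-category of all connective formally log étale $\mathbf A$-algebras.*

1. *Base change $\mathrm{FEt}(\mathbf A)\to\mathrm{FEt}(t\mathbf A)$ is an equivalence.*
2. *If $\mathbf A$ is quasi-integral, then $t$ is an equivalence from the quasi-integral objects of $\mathrm{FEt}(\mathbf A)$ to the ordinary category of classical log $t\mathbf A$-algebras with Kato's lifting property.*

**Theorem C (classification).** *Let $\mathbf A$ be the connective cover of a periodic ring $R$ of period $d$, and fix a unit $x\in\pi_dR$. Consider the fs objects $\mathbf B$ of $\mathrm{FEt}(\mathbf A)$ with $\pi_0B$ finitely presented over $\pi_0A$. They form an $\infty$-category equivalent to the following ordinary category.*

- *Objects are triples $(\Lambda,e,\varepsilon)$. Here $\Lambda$ is a nonzero étale $\pi_0A$-algebra, $\varepsilon\in\Lambda^\times$, and $e$ is a positive divisor of $d$ that is invertible in $\Lambda$. We require $d/e$ to be even unless $2=0$ in $\Lambda$.*
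- *A morphism $(\Lambda,e,\varepsilon)\to(\Lambda',e',\varepsilon')$ requires $e\mid e'$. It consists of a $\pi_0A$-algebra map $\varphi:\Lambda\to\Lambda'$ and a unit $c\in\Lambda'$ with $c^e\varepsilon'=\varphi(\varepsilon)$.*

*The algebra attached to $(\Lambda,e,\varepsilon)$ has $\pi_*B=\bigoplus_{j=0}^{e-1}(\Lambda\otimes_{\pi_0A}\pi_*A)\,y^j$, with $y^e=\varepsilon x$.*

In particular, the log fundamental group of $\ell_p$ is $\hat{\mathbb Z}\times\mathbb F_p^\times$ (Corollary 5.1).

**Theorem D (wild ramification).** *Let $\mathbf A\to\mathbf B$ be a formally log étale map of fine connective log rings. Let $A\to\kappa$ be a map to an algebraically closed field of characteristic $p>0$. Suppose that $\pi_*(\kappa\otimes_AB)$ is finite-dimensional and $\pi_0(\kappa\otimes_AB)$ is local. Then the Euler characteristic of $\kappa\otimes_AB$ is prime to $p$.*

*Consequently, none of the maps*
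$$ko\to ku,\qquad tmf_{(3)}\to tmf_1(2)_{(3)},\qquad tmf_{(2)}\to tmf_1(3)_{(2)}$$
*is formally log étale for any fine connective log structures.*

## 2. Conventions and quoted results

We work in the $\infty$-categories underlying the model categories of [S]; see [SS] and [RSS3, Appendix A] for the translation. Unadorned tensor products of spectra are over $\mathbb S$. We identify grouplike $E_\infty$-spaces with connective spectra.

**(F1) Graded monoids** [S, §§2–3, Lemma 6.4]. A graded monoid is an $E_\infty$-space over $QS^0$. The degree of a point is its image in $\pi_0QS^0=\mathbb Z$. The functor $\mathbb S[-]$ from spaces over $QS^0$ to spectra is symmetric monoidal, preserves colimits, and sends a point of degree $n$ to $S^n$. Its right adjoint $\Omega^{\mathcal J}$ has fiber $\Omega^{\infty+n}A$ in degree $n$. Put $\mathrm{GL}(A)=(\Omega^{\mathcal J}A)^\times$.

A pre-log ring is given by a map $\alpha:M\to\Omega^{\mathcal J}A$. It is log if $\alpha^{-1}\mathrm{GL}(A)\simeq\mathrm{GL}(A)$, and then $M^\times\simeq\mathrm{GL}(A)$. Logification replaces $M$ by $M\sqcup_{\alpha^{-1}\mathrm{GL}(A)}\mathrm{GL}(A)$, and is left adjoint to the inclusion of log rings.

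The map $M\to\bar M$ is a principal $M^\times$-bundle. So a map of log rings is an equivalence if it is one on rings and on the quotients $\bar M$. Also $\bar M^{gp}=M^{gp}/M^\times$.

**(F2) Derivations** [S, §5]. For a $B$-module $X$, the fiber $G_X$ of $\mathrm{GL}(B\oplus X)\to\mathrm{GL}(B)$ is $\Omega^\infty X$ with trivial grading, and
$$\mathrm{GL}(B)\times G_X\simeq\mathrm{GL}(B\oplus X).$$
Put $\mathbf B\oplus X=(B\oplus X,N\times G_X)$. Then $\mathrm{Map}_B(L_{\mathbf B/\mathbf A},X)$ is the space of sections of $\mathbf B\oplus X\to\mathbf B$ under $\mathbf A$.

For a map $\mathbf B\to\mathbf E$ and an $E$-module $X$, we have $\mathbf B\oplus X=\mathbf B\times_{\mathbf E}(\mathbf E\oplus X)$. Transitivity and base change for $L$ follow formally. We write $L_{\mathbf A}$ for the complex relative to $(\mathbb S,*)$.

**(F3)** [S, Lemma 6.2, Corollary 6.7]. The complex $L_{\mathbf B/\mathbf A}$ is invariant under logification. With $C=A\otimes_{\mathbb S[M]}\mathbb S[N]$, there is a cofiber sequence
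$$B\otimes(N^{gp}/M^{gp})\to L_{\mathbf B/\mathbf A}\to L_{B/C}.$$
Hence $L_{\mathbf B/\mathbf A}$ is connective if $\mathbf A$ and $\mathbf B$ are. It equals $L_{B/A}$ if $\mathbf B$ is the logification of $(B,M)$.

**(F4) Connective $E_\infty$-rings.** We use three results of Lurie.

- (a) The maps in the Postnikov tower, and ordinary square-zero extensions of discrete rings, are square-zero extensions of $E_\infty$-rings [HA, §7.4.1].
- (b) If $f:A\to B$ has $m$-connective cofiber, then $B\otimes_A\mathrm{cofib}(f)\to L_{B/A}$ has $2m$-connective fiber [HA, Theorem 7.4.3.1].
- (c) If $\pi_0B$ is finitely presented over $\pi_0A$, then $L_{B/A}=0$ if and only if $A\to B$ is étale [DAG, Lemma 8.9; HA, Corollary 7.5.4.5]. Étale means that $\pi_0A\to\pi_0B$ is étale and $\pi_*B=\pi_0B\otimes_{\pi_0A}\pi_*A$.

## 3. The residue sequence and Theorem A

Call a map of graded monoids, or of pre-log rings, *local* if it sends non-units of the monoid to non-units.

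Sending units to $1$ and non-units to $0$ grades $\mathbb S[M]$ by the multiplicative monoid $\{0,1\}$. Graded spectra concentrated in weight $0$ form a tensor ideal, so discarding that weight is a symmetric monoidal localization. This gives an $E_\infty$-map
$$c_M:\mathbb S[M]\to\mathbb S[M^\times],$$
natural for local maps. Such collapse maps are used for log THH in [RSS1]. Define the *residue ring*
$$k_A=A\otimes_{\mathbb S[M]}\mathbb S[M^\times].$$
If $\mathbf A$ is connective, so is $k_A$. In that case $\pi_0k_A$ is the quotient of $\pi_0A$ by the images of the non-units of degree $0$.

**Theorem 3.1.** *For every local map $\mathbf A\to\mathbf B$ of pre-log rings, there is a cofiber sequence*
$$L_{k_B/k_A}\to k_B\otimes_BL_{\mathbf B/\mathbf A}\to k_B\otimes\mathrm{cofib}(\bar M^{gp}\to\bar N^{gp}).$$

*Proof.* Put $k=k_A$, and let $X$ be a $k$-module. Sections $s$ of $M\times G_X\to M$ form the space $\mathrm{Map}(M^{gp},X)$. Each gives a derivation
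$$\psi(s):\ \mathbb S[M]\xrightarrow{\mathbb S[s]}\mathbb S[M]\otimes\mathbb S[G_X]\longrightarrow k\oplus X.$$
Here the second map is $\mathbb S[M]\to k\to k\oplus X$ on the first factor and the tautological map on the second. By (F2),
$$\mathrm{Map}_A(L_{\mathbf A},X)\simeq\mathrm{Map}(M^{gp},X)\times_{\mathrm{Der}(\mathbb S[M],X)}\mathrm{Der}(A,X).$$

The map $\mathbb S[M]\to k$ factors through $c_M$. So the second map in $\psi(s)$ factors through $c_M\otimes\mathrm{id}=c_{M\times G_X}$. Every section $s$ is local, and restricts to a section $s^\times$ over $M^\times$. Naturality of $c$ therefore gives
$$\psi(s)\simeq\psi(s^\times)\circ c_M,$$
naturally in $s$, in $X$, and in $\mathbf A$ for local maps.

Since $k$ is a pushout,
$$\mathrm{Der}(k,X)=\mathrm{Der}(\mathbb S[M^\times],X)\times_{\mathrm{Der}(\mathbb S[M],X)}\mathrm{Der}(A,X).$$
Moreover, $\psi:\mathrm{Map}(M^\times,X)\to\mathrm{Der}(\mathbb S[M^\times],X)$ is an equivalence. Indeed, as $M^\times$ is grouplike, the target is the space of lifts of $M^\times\to\mathrm{GL}(k)$ to $\mathrm{GL}(k\oplus X)=\mathrm{GL}(k)\times G_X$.

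Combining these facts,
$$\mathrm{Map}_A(L_{\mathbf A},X)\simeq\mathrm{Map}(M^{gp},X)\times_{\mathrm{Map}(M^\times,X)}\mathrm{Der}(k,X).$$
By the Yoneda lemma, $k\otimes_AL_{\mathbf A}$ is the pushout of $k\otimes M^{gp}\leftarrow k\otimes M^\times\to L_k$. This gives a cofiber sequence
$$L_k\to k\otimes_AL_{\mathbf A}\to k\otimes\bar M^{gp},$$
natural for local maps. Extend scalars to $k_B$, map to the corresponding sequence for $\mathbf B$, and take cofibers. ∎

**Corollary 3.2.** *Let $\mathbf A\to\mathbf B$ be a local, formally log étale map of connective log rings. If $\pi_0B$ is local with residue field $\kappa$, then*
$$\kappa\otimes_{\mathbb Z}\mathrm{coker}(\pi_0\bar M^{gp}\to\pi_0\bar N^{gp})=0.$$

*Proof.* The first term in Theorem 3.1 is connective and the second vanishes, so $\pi_0$ of the third vanishes. The log condition implies that $\pi_0k_B$ surjects onto $\kappa$. ∎

Say that a connective log ring has *uniformizer* $x$ if $\bar M\simeq\mathbb N$ and $x\in M$ is a point of positive degree lifting the generator. Multiplication by $x$ then identifies $M$ with its space of non-units. Thus $\mathbb S[M^\times]\simeq\mathbb S[M]/x$ as an $\mathbb S[M]$-module, and $k_A\simeq A/x$ as an $A$-module.

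**Proposition 3.3.** *Let $\mathbf A\to\mathbf B$ be a map of connective log rings with uniformizers $x$ and $y$. Put $e=|x|/|y|$, and suppose that $x$ is a non-zero-divisor in $\pi_*A$. Then statements 1–3 of Theorem A hold for the residue rings $k_A$ and $k_B$.*

*Proof.* The map $\bar M\to\bar N$ is multiplication by $e$ on $\mathbb N$. So the map is local, and $y^e=\varepsilon x$ for a unit $\varepsilon\in\pi_0B$. Statement 1 is now Theorem 3.1.

The module $L_{\mathbf B/\mathbf A}$ is connective and $|y|>0$, so it vanishes if and only if $L_{\mathbf B/\mathbf A}/y$ does. If it vanishes, then connectivity of $L_{k_B/k_A}$ gives
$$(\pi_0B)/e=\pi_0\big(k_B\otimes H(\mathbb Z/e)\big)=0.$$
Whenever $e$ is invertible, the third term in statement 1 vanishes and the first two agree. This proves statement 2.

For statement 3, put $\Lambda=\pi_0B$ and $T_*=\Lambda\otimes_{\pi_0A}\pi_*A$. By (F4c), $L_{k_B/k_A}=0$ if and only if $\Lambda$ is étale over $\pi_0A$ and $T_*/x\to\pi_*k_B$ is an isomorphism. Assume $\Lambda$ is étale, so that $x$ is a non-zero-divisor in $T_*$.

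Suppose that $T_*/x\cong\pi_*k_B$. Then $\pi_*B\to\pi_*(B/y)$ is surjective. So $y$ is a non-zero-divisor and $(\pi_*B)/y=T_*/x$. Filtering by powers of $y$ shows that
$$\textstyle\bigoplus_{j<e}T_*y^j\to\pi_*B$$
is an isomorphism modulo $x$. Since $x$ has positive degree and is a non-zero-divisor on the target, graded Nakayama shows that the map is an isomorphism.

Conversely, suppose this map is an isomorphism. Then $x$, and hence $y$, is a non-zero-divisor in $\pi_*B$, and $\pi_*k_B=(\pi_*B)/y=T_*/x$. ∎

*Proof of Theorem A.* The direct image log structure on $A=\tau_{\ge0}R$ is the part of $\mathrm{GL}(R)$ in degrees $\ge0$. For a unit $x\in\pi_dR$, this is $\coprod_{i\ge0}x^i\,\mathrm{GL}(A)$. So $x$ is a uniformizer and a non-zero-divisor, and $k_A=A/x=\tau_{<d}A$. The same holds for $B$. Apply Proposition 3.3. ∎

## 4. Rigidity

A map $\mathbf B'\to\mathbf B$ of connective log rings is a *thickening* if $\pi_0B'\to\pi_0B$ is surjective with nilpotent kernel and $\bar N'\simeq\bar N$.

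Such a ring map reflects units. The logification of $(B,N')$ therefore has monoid $N'\sqcup_{\mathrm{GL}(B')}\mathrm{GL}(B)$, whose quotient by the units is $\bar N'$. By (F1), the condition $\bar N'\simeq\bar N$ says exactly that $\mathbf B$ is this logification. In particular, $L_{\mathbf B/\mathbf B'}\simeq L_{B/B'}$ for a thickening.

**Lemma 4.1.** *Consider a cospan or a tower of thickenings $\mathbf B_i$ whose ring maps are isomorphisms on $\pi_0$. Its limit $\mathbf B$ is a connective log ring, and $\bar N\simeq\bar N_i$.*

*Proof.* Limits of pre-log rings are computed on rings and monoids separately. They preserve the log condition, since $\Omega^{\mathcal J}$ and $\mathrm{GL}$ preserve limits. The hypothesis on $\pi_0$ makes $B$ connective.

Identify all the $\bar N_i$ with $\bar N_0$. Each fiber of $N\to\bar N_0$ is a limit of $\mathrm{GL}(B_i)$-torsors. The transition maps are bijective on components, so the limit is nonempty. It is therefore a torsor under $\lim\mathrm{GL}(B_i)=\mathrm{GL}(B)$. Hence $N/\mathrm{GL}(B)\simeq\bar N_0$. ∎

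The next lemma is due to Lundemo [Lu2]. We include a short proof.

**Lemma 4.2.** *Let $\mathbf B$ be a connective log ring and $J$ a connective $B$-module. The pullbacks of a log derivation $\mathbf B\to\mathbf B\oplus J[1]$ along the zero derivation are exactly the thickenings of $\mathbf B$ whose ring map is a square-zero extension by $J$.*

*Proof.* Such a pullback is a thickening by Lemma 4.1.

Conversely, let $\mathbf B'\to\mathbf B$ be a thickening with $B'=B\times_{B\oplus J[1]}B$. This is a square of $B'$-algebras over $B$. Give each corner the logification of $N'$. By Lemma 4.1 and (F1), the resulting square of log rings is cartesian. Computed through the zero section, the monoid on $B\oplus J[1]$ is
$$N\sqcup_{\mathrm{GL}(B)}\mathrm{GL}(B\oplus J[1])=N\times G_{J[1]}.$$
So the other section is a log derivation. ∎

Let $\mathbf E'\to\mathbf E$ be such a square-zero thickening of $\mathbf A$-algebras. By Lemma 4.2 and (F2), the lifts of an $\mathbf A$-algebra map $\mathbf B\to\mathbf E$ form the space of paths between two points of $\mathrm{Map}_B(L_{\mathbf B/\mathbf A},J[1])$. Hence:

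> $(*)$ The space of lifts is contractible if $L_{\mathbf B/\mathbf A}=0$. It is also contractible if $L_{\mathbf B/\mathbf A}$ is $2$-connective and $J$ is discrete.

Let $\mathcal D(\mathbf A)$ be the $\infty$-category of connective log $\mathbf A$-algebras $\mathbf E$ such that the ring $E$ is discrete and $L_{\mathbf E/\mathbf A}$ is $2$-connective.

**Proposition 4.3.** *The functor $t:\mathrm{FEt}(\mathbf A)\to\mathcal D(\mathbf A)$ is an equivalence.*

The proof keeps $\mathbf A$ fixed and enlarges the target until its cotangent complex vanishes. This adapts Lurie's construction of étale charts in the representability theorem [SAG, §18.1].

*Proof.* Let $\mathbf B\in\mathrm{FEt}(\mathbf A)$. Transitivity gives $L_{t\mathbf B/\mathbf A}\simeq L_{\pi_0B/B}$, which is $2$-connective by (F4b). So the functor is well defined.

*Full faithfulness.* Let $\mathbf E=(E,P)$ be a connective log $\mathbf A$-algebra. The logifications of $(\tau_{\le n}E,P)$ form a tower of square-zero thickenings. Its limit is $\mathbf E$, by Lemma 4.1 and (F1). By $(*)$ and the universal property of $t\mathbf B$,
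$$\mathrm{Map}_{\mathbf A}(\mathbf B,\mathbf E)\simeq\mathrm{Map}_{\mathbf A}(\mathbf B,t\mathbf E)\simeq\mathrm{Map}_{\mathbf A}(t\mathbf B,t\mathbf E).$$

*Essential surjectivity.* Let $\mathbf B_0\in\mathcal D(\mathbf A)$. We construct a tower of thickenings $\mathbf B_n$ under $\mathbf A$, all with the same $\pi_0$, such that $L_n=L_{\mathbf B_n/\mathbf A}$ is $(n+2)$-connective.

Given $\mathbf B_n$, put $m=n+2$. Pull back the universal derivation along the zero derivation to define
$$\mathbf B_{n+1}=\mathbf B_n\times_{\mathbf B_n\oplus L_n}\mathbf B_n.$$
This is a thickening of $\mathbf B_n$ by Lemma 4.2. The cofiber $K$ of $B_{n+1}\to B_n$ is equivalent to $L_n$, so it is $m$-connective and $\pi_0$ is unchanged. Transitivity gives a cofiber sequence
$$B_n\otimes_{B_{n+1}}L_{n+1}\longrightarrow L_n\xrightarrow{\ u\ }L_{B_n/B_{n+1}}.$$

The defining square trivializes the universal derivation on $\mathbf B_{n+1}$. It thus gives a map $r:L_{B_n/B_{n+1}}\to L_n$ with $ru\simeq\mathrm{id}$. Consider the canonical map
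$$h:K\to B_n\otimes_{B_{n+1}}K\to L_{B_n/B_{n+1}}.$$
The composite $rh$ is the map between the cofibers of two parallel arrows in the defining pullback square of rings. Hence it is an equivalence.

The first map in $h$ has cofiber $K\otimes_{B_{n+1}}K$, which is $2m$-connective. Together with (F4b), this shows that $h$ is surjective on $\pi_i$ for $i\le2m-1$. Since $m\ge2$, that range includes all $i\le m+1$. In these degrees $h$, then $r$, and then $u$ are isomorphisms.

It follows that $B_n\otimes_{B_{n+1}}L_{n+1}$ is $(m+1)$-connective. Base change along a $\pi_0$-isomorphism preserves the lowest homotopy group of a connective module. So $L_{n+1}$ is $(m+1)$-connective, completing the induction.

Put $\mathbf B=\lim\mathbf B_n$. By Lemma 4.1, each $\mathbf B\to\mathbf B_n$ is a thickening, and $t\mathbf B=\mathbf B_0$. The cofiber of $B\to B_n$ is $(n+2)$-connective. So in the cofiber sequence
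$$B_n\otimes_BL_{\mathbf B/\mathbf A}\to L_n\to L_{B_n/B},$$
the last two terms are $(n+2)$-connective. Therefore $L_{\mathbf B/\mathbf A}$ is $(n+1)$-connective for every $n$, and it vanishes. ∎

**Lemma 4.4.** *Quasi-integral connective log rings with discrete underlying ring form an $\infty$-category equivalent to the category of classical log rings.*

*Proof.* Spaces over $QS^0$ with discrete fibers are $\mathbb Z$-graded sets with an action of $\pi_1QS^0=\{\pm1\}$. Graded monoids with discrete fibers are therefore the commutative graded signed monoids of [SS, Definition 4.15]. In these, multiplication respects signs and $ab=(-1)^{|a||b|}ba$. For discrete $\Lambda$, both $\Omega^{\mathcal J}\Lambda$ and $\mathrm{GL}(\Lambda)$ are of this kind.

A log ring $(\Lambda,N)$ is quasi-integral exactly when $N$ is a disjoint union of translates of $\mathrm{GL}(\Lambda)$. Equivalently, $N$ has discrete fibers and $\Lambda^\times$ acts freely on them. The sign action is then multiplication by the unit $-1$. These are the data of a classical log ring. ∎

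*Proof of Theorem B.* (1) A map from $\mathbf A$ to a log ring $\mathbf E$ with $E$ discrete factors uniquely through $t\mathbf A$. Since $L_{t\mathbf A/\mathbf A}=L_{\pi_0A/A}$ is $2$-connective, transitivity gives $\mathcal D(\mathbf A)\simeq\mathcal D(t\mathbf A)$. Universal properties also give $t(t\mathbf A\otimes_{\mathbf A}\mathbf B)\simeq t\mathbf B$. Now apply Proposition 4.3 to $\mathbf A$ and to $t\mathbf A$.

(2) The functor $t$ preserves $\bar N$. By Proposition 4.3 and Lemma 4.4, it remains to show that a classical log $t\mathbf A$-algebra $\mathbf E$ has Kato's lifting property if and only if $L=L_{\mathbf E/t\mathbf A}$ is $2$-connective. One direction is $(*)$.

Conversely, assume the lifting property, and let $J$ be a discrete $E$-module. Uniqueness of sections of $\mathbf E\oplus J\to\mathbf E$ gives $\mathrm{Hom}(\pi_0L,J)=0$. Hence $\pi_0L=0$.

By Lemma 4.2, any map $L\to J[1]$ defines a square-zero thickening of $\mathbf E$ that is again classical. It has a section under $t\mathbf A$, so the map is null. Thus $\mathrm{Hom}(\pi_1L,J)=0$ for all $J$, and $\pi_1L=0$. ∎

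## 5. Classification

*Proof of Theorem C.* Let $\mathbf B$ be as in the statement. We first show that it has a uniformizer.

Let $\mathfrak m$ be a maximal ideal of $\pi_0B$, and let $F\subset\bar N$ consist of the elements that become units in $B_{\mathfrak m}$. They have degree $0$. The logification of $(B_{\mathfrak m},N)$ is formally log étale over $\mathbf A$. The map to it is local, since the non-units of $M$ have positive degree. By Corollary 3.2, the finitely generated group
$$\bar N^{gp}/(F^{gp}+\mathbb Zx)$$
vanishes after tensoring with a field, so it is finite.

Let $n\in\bar N$ have degree $0$. Then $jn=f-f'+ix$ for some $j>0$, $f,f'\in F$ and $i\in\mathbb Z$. Degrees force $i=0$. So $jn+f'=f$, and $n$ becomes a unit in $B_{\mathfrak m}$. As this holds for every $\mathfrak m$, the log condition gives $n=0$.

Thus $F=0$ and $\bar N^{gp}$ has rank one. An fs monoid of rank one without nontrivial units is $\mathbb N$. So $\mathbf B$ has a uniformizer $y$.

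By Proposition 3.3, $\Lambda=\pi_0B$ is étale, $e=d/|y|$ is invertible in $\Lambda$, and $\pi_*B$ has the stated form. The classical truncation is
$$t\mathbf B=(\Lambda,\ \Lambda^\times\times y^{\mathbb N}),\qquad x\mapsto\varepsilon^{-1}y^e.\tag{5.1}$$
Graded commutativity of $y$ with itself and freeness of the unit action force $|y|$ to be even unless $2=0$ in $\Lambda$.

Conversely, each triple defines a classical log algebra by (5.1). To check Kato's lifting property, take a square-zero thickening with ideal $J$. The ring map lifts uniquely because $\Lambda$ is étale. The lifts of the image of $y$ form a torsor under $1+J$. Since $e$ is invertible on $J$, exactly one of them satisfies $y^e=\varepsilon x$. Compatibility with the structure maps is automatic, as $|y|>0$.

A morphism between two algebras (5.1) consists of a ring map $\varphi$ and an assignment $y\mapsto c\,(y')^{e'/e}$ with $c^e\varepsilon'=\varphi(\varepsilon)$. Theorem B(2) completes the proof. ∎

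Call an object of Theorem C a *connected finite cover* if $\pi_0B$ is finite over $\pi_0A$ and has no nontrivial idempotents.

**Corollary 5.1.** *For odd $p$, the connected finite covers of $\ell_p$ are anti-equivalent to the transitive finite continuous $(\hat{\mathbb Z}\times\mathbb F_p^\times)$-sets, with $ku_p$ corresponding to $\mathbb F_p^\times$. The log rings $ko$ and $ku$ have no nontrivial connected finite covers.*

*Proof.* For $\ell_p$, the relevant triples have $\Lambda=W(\mathbb F_q)$ and $e\mid p-1$. Send a triple to $\Lambda[z]/(z^e-\varepsilon)$, with $\zeta\in\mu_{p-1}$ acting on $z$ by $\zeta^{(p-1)/e}$. Comparing eigenspaces shows that this functor is fully faithful into finite étale $\mathbb Z_p$-algebras with $\mu_{p-1}$-action.

Its image consists of the algebras with connected ring of invariants. Indeed, such an algebra is reduced modulo $p$. Every nonzero eigenvector modulo $p$ then has nonzero invariant $(p-1)$st power, so it is a unit. The characters that occur thus form a cyclic group, and each nonzero eigenspace is generated over the invariants by a unit. Ordinary Galois theory now gives the first claim. The cover $ku_p$ is the triple $(\mathbb Z_p,p-1,1)$.

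For $ko$ and $ku$, Minkowski's theorem gives $\Lambda=\mathbb Z$, and hence $e=1$. ∎

Theorem A also settles the analogue of Sagave's theorem at every height. Let $E$ be a Lubin–Tate theory, and let $G$ be a finite group of automorphisms of its formal group over the residue field. We use two standard facts: $E^{hG}$ is periodic, and the automorphisms acting trivially on $\pi_0E$ are the scalars $\mathbb Z_p^\times$.

**Corollary 5.2.** *The map $\tau_{\ge0}E^{hG}\to\tau_{\ge0}E$ is formally log étale if and only if $G\subset\mu_{p-1}\subset\mathbb Z_p^\times$.*

*Proof.* Let $u\in\pi_2E$ be a unit. If $G\subset\mu_{p-1}$ has order $e$, then $\pi_*E^{hG}=\pi_0E[u^{\pm e}]$, and Theorem A applies.

Conversely, suppose the map is formally log étale. Theorem A(2) gives $\Omega^1_{\pi_0E/\pi_0E^{hG}}=0$. Each $g\in G$ acts as the identity modulo the maximal ideal of $\pi_0E$, hence modulo all its powers. So $g$ acts trivially on $\pi_0E$, and $g\in\mathbb Z_p^\times$. It acts on $u$ by $g^{\pm1}$ and fixes $u^e=\varepsilon x$. Thus $g^e=1$, where $e$ is prime to $p$. ∎

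For example, take $G=\mathbb F_{p^n}^\times$ at height $n\ge2$. The Tate spectrum $(\tau_{\ge0}E)^{tG}$ vanishes, which is the test for tameness studied in [HR]. The map is nevertheless not formally log étale.

## 6. Proof of Theorem D

**Step 1: reduction to a field.** Replace the map by the logification of $(\kappa,M)\to(\kappa\otimes_AB,N)$. It is still formally log étale. The log structures are still fine: logification replaces $\bar N$ by the quotient of the localization $\bar N+F^{gp}$ by the free action of $F^{gp}$, where $F$ is the face of elements that become units. The same applies to $\bar M$.

So assume $A=\kappa$. The map is now local. By Corollary 3.2, the group
$$T=\mathrm{coker}(\bar M^{gp}\to\bar N^{gp})$$
is finite, of order $e$ prime to $p$.

**Step 2: a chart.** This step follows the idea of Kato's chart criterion [K, Theorem 3.5]. Put $Y=N^{gp}/M^{gp}$. There is a cofiber sequence
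$$N^\times/M^\times\to Y\to\mathrm{cofib}(\bar M^{gp}\to\bar N^{gp}).$$
The last term is an $H\mathbb Z$-module, so it has $HT$ as a summand. The homotopy groups of the first term are $1+\mathfrak m$ and the $\pi_iB$ for $i>0$, where $\mathfrak m$ is the nilpotent maximal ideal of $\pi_0B$. The integer $e$ acts invertibly on these groups and as zero on $HT$. Hence the summand lifts to a map $HT\to Y$.

Put $X=N^{gp}\times_YHT$, graded through $N^{gp}$. Then $X/M^{gp}=HT$. So $W=X/M^\times$ is a discrete finitely generated abelian group containing $\bar M^{gp}$ with index $e$. It surjects onto $\bar N^{gp}$.

Let $P\subset W$ be the preimage of $\bar N$. It is a fine monoid with $P^{gp}=W$. Let $Q\subset\Omega^\infty X$ be the union of the components over $P$. Then $Q^{gp}=X$.

Since $N$ is the union of the components of $\Omega^\infty N^{gp}$ over $\bar N$, we get maps $M\to Q\to N$. The preimage of $N^\times$ is $Q^\times$, and $\bar Q=P/P^\times=\bar N$. So $\mathbf B$ is the logification of $(B,Q)$. As $B\otimes HT=0$, (F3) gives
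$$L_{B/C}=0,\qquad\text{where } C=\kappa\otimes_{\mathbb S[M]}\mathbb S[Q].$$

**Step 3: the homotopy groups of $C$.** For $U=M$, $Q$ or $\Omega^\infty X$, put $\kappa_U=\kappa\otimes_{\mathbb S[M^\times]}\mathbb S[U]$. These are $W$-graded $E_\infty$-algebras. Each has one copy of $\Sigma^{|w|}\kappa$ in every weight $w$ that occurs.

For $U=\Omega^\infty X$, all nonzero homogeneous elements are units. Graded commutativity then forces all degrees to be even if $p$ is odd, so the homotopy ring is commutative for every $p$. Its homogeneous units form an abelian extension of $W$ by the divisible group $\kappa^\times$, and this extension splits. We obtain compatible isomorphisms
$$\pi_*\kappa_M=\kappa[\bar M],\qquad\pi_*\kappa_Q=\kappa[P].$$

We have $C=\kappa\otimes_{\kappa_M}\kappa_Q$. The map $\kappa_M\to\kappa$ is determined on $\pi_0$, so it is the projection to weight zero. The Tor spectral sequence for $C$ has terms
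$$V_s=\mathrm{Tor}_s^{\kappa[\bar M]}(\kappa,\kappa[P]).$$
In weight $w$ it is concentrated in internal degree $|w|$, so it collapses with no extension problems. Thus $\pi_*C\cong V_*$ as a $\pi_0C$-module, with the weight $w$ part of $V_s$ in degree $|w|+s$.

In particular, $\pi_0C$ is a quotient of $\kappa[P]$ by a monomial ideal. By (F4c), the map $C\to B$ is étale. Since $\pi_0B$ is Artin local with residue field $\kappa$, it follows that $\pi_*B=(V_*)_z$ for an isolated point $z$ of $\mathrm{Spec}\,\pi_0C$.

**Step 4: all points look like $z$.** The point $z$ lies in the closed subscheme $Z=\mathrm{Spec}\,\kappa[P^\times]$ on which the non-unit monomials vanish. The group $\mathrm{Hom}(W,\kappa^\times)$ acts compatibly on $\pi_0C$ and on each $V_s$, preserving degrees. It acts transitively on the closed points of $Z$. So all these points are isolated in $\mathrm{Spec}\,\pi_0C$, and $Z$ is a finite, open and closed subset.

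Since $P$ is fine, there is a homomorphism $\lambda:P\to\mathbb N$ with $\lambda^{-1}(0)=P^\times$. It gives $\pi_0C$ an $\mathbb N$-grading with degree-zero part $\kappa[P^\times]$. Idempotents of an $\mathbb N$-graded commutative ring lie in degree zero. Hence $Z$ is all of $\mathrm{Spec}\,\pi_0C$ as a set.

Therefore $V_*$ is a direct sum of $r$ copies of $\pi_*B$, where $r$ is the number of points of $Z$. In particular, $V_*$ is finite-dimensional.

**Step 5: counting.** The grading $\lambda$ makes $\kappa[\bar M]$ a connected graded ring. The minimal graded free resolution of $\kappa[P]$ over it has ranks $\dim V_s$, so it is finite.

Now invert $\bar M$. Since $W/\bar M^{gp}$ is finite and $P$ generates $W$, we have $P+\bar M^{gp}=W$. So we obtain a finite free resolution of $\kappa[W]$, which is free of rank $e$ over $\kappa[\bar M^{gp}]$. Hence
$$\sum_s(-1)^s\dim V_s=e.$$
For odd $p$ all the degrees $|w|$ are even, and for $p=2$ signs do not matter modulo $p$. In either case $r\,\chi(B)\equiv e\pmod p$. Thus $\chi(B)$ is prime to $p$.

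**The examples.** Wood's theorem gives $ku\simeq ko\otimes C\eta$. Mathew [M] shows that $tmf_1(2)_{(3)}$ and $tmf_1(3)_{(2)}$ are obtained by smashing $tmf_{(3)}$ and $tmf_{(2)}$ with complexes having $3$ and $8$ even cells, respectively. In all three cases there is a single $0$-cell. The Euler characteristics are $2$, $3$ and $8$, at the primes $2$, $3$ and $2$. Each is divisible by the relevant prime. ∎
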